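\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\numberwithin{equation}{section}

\newcommand{\W}{\mathbb{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Val}{Val}

\begin{document}
\title[Weighted volume gap]{The second largest weighted volume of a birational Fano fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Sun and Zhang: the second largest weighted volume of an $n$-dimensional birational Fano fibration germ is that of the blow-up of a smooth codimension two center when $n\leq6$, and that of the ordinary double point when $n\geq7$.
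\end{abstract}

\maketitle

\section{Introduction}

Our aim is to establish the following theorem.

\begin{theorem}
\label{thm:main}
Let $(\pi:X\to Y,p)$ be a birational Fano fibration germ of dimension $n\geq2$ which is not an isomorphism over $p$. If $Y$ is smooth at $p$ and $\pi$ is the blow-up of a smooth subvariety of codimension two, then
\[
\W(\pi)=\beta e^{n},\qquad \beta=\frac{1+\sqrt{2}}{2}\,e^{\sqrt{2}-2}=0.6719\ldots
\]
In every other case $\W(\pi)\leq\frac{9}{2}e^{n-2}=(0.6090\ldots)\,e^{n}$.

Consequently, among all birational germs of dimension $n$, isomorphisms included, the second largest weighted volume is
\[
e^{n}\max\left\{\beta,\ 2\left(1-1/n\right)^{n}\right\}.
\]
It is attained only by the above blow-up when $n\leq6$, and only by the identity map of an ordinary double point when $n\geq7$.
\end{theorem}

Here $\pi$ is a projective birational morphism of normal complex varieties, $X$ is klt, and $-K_{X}$ is $\pi$-ample. The base $Y$ is affine and may be shrunk around the closed point $p$. Put $F=\pi^{-1}(p)$ and $S_{l}=H^{0}(X,-lK_{X})$, for $l$ divisible by the Cartier index. Let $\Val$ be the set of real valuations $v$ centered in $F$ with finite log discrepancy $A(v)$. The weighted volume of Sun and Zhang \cite{SZ} is $\W(\pi)=\inf_{v\in\Val}\W(v)$, where
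\[
\W(v)=e^{A(v)}\lim_{l\to\infty}l^{-n}Z_{l}(v),\qquad Z_{l}(v)=\sum_{\lambda}e^{-\lambda/l}\dim\gr_{v}^{\lambda}S_{l}.
\]
The limit is the integral of $e^{-\lambda}$ against the Duistermaat-Heckman measure of $v$. The largest weighted volume is $e^{n}$, that of a smooth point, and \cite[Question 6.6]{SZ} asks for the next one among birational germs.

The invariant $e^{-n}\W$ is the algebraic counterpart of the Gaussian density of Cao, Hamilton and Ilmanen \cite{CHI}. By \cite[Theorem 3.1]{SZ}, every complete gradient K\"{a}hler-Ricci shrinker is a Fano fibration over an affine cone. This fibration is birational, for instance, when the shrinker is asymptotically conical \cite{CDS}. The number $\beta$ is the density, listed in \cite{CHI}, of the Feldman-Ilmanen-Knopf shrinker \cite{FIK} on the blow-up of $\C^{2}$.

\begin{corollary}
\label{cor:shrinker}
Suppose a complete gradient K\"{a}hler-Ricci shrinker of complex dimension $n\geq2$ has a birational Fano fibration and Gaussian density greater than $9/(2e^{2})$. Then it is the Gaussian shrinker, or the product of the Feldman-Ilmanen-Knopf surface with the Gaussian $\C^{n-2}$.
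\end{corollary}

When $\pi$ is an isomorphism, $\W$ reduces to Li's normalized volume \cite{Li}, and the question becomes the ordinary double point conjecture. That conjecture was proved through dimension three in \cite{LX}, and in all dimensions in the recent preprint \cite{OAI}, which we use as an input. What is new here is the case of a nontrivial contraction. For K-semistable Fano manifolds, the largest and second largest volumes were found by Fujita \cite{Fuj} and by Li and Miao \cite{LM}; see \cite{Liu} for the singular version of Fujita's bound. Methods for computing $\W$ are developed in \cite{Od}.

Drugan, Lu and Yuan \cite{DLY} proved the rigidity of complete self-shrinkers on $\C^{m}$ by observing that the phase $\ln\det g$ has a signed radial derivative, namely minus the scalar curvature. We use a signed radial derivative twice. For the lower bound in Theorem~\ref{thm:main} it is theirs. It confines each homogeneous anticanonical section of a shrinker near one level set of the potential, with no curvature assumption (Section 2.3).

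For the upper bound, however, a germ comes with neither a metric nor a radial field, and its fiber is not classified. An analogue of the phase is the value of a nearly minimizing valuation on a section, regarded as a function of the leading Taylor exponent of that section. At a very general point of the fiber this function is nonincreasing along rays, and an integration along rays then bounds $\W$ (Section 2.2). This argument draws on Fujita's count of jets \cite{Fuj}, the concave transform of \cite{BC}, differentiation at a general point as in \cite{EKL}, and the geodesic convexity of \cite{XZ,BLXZ} (Section 2.1). What remains is a contraction with one-dimensional fibers, which we treat in Section 3 by the classical method of vanishing and slicing (cf.~\cite{Ando,Cut}).

\section{Preliminary results}

For a closed point $q$ of a $d$-dimensional klt variety, let $\nu(q)=d^{-d}\inf A(v)^{d}\vol(v)$, the infimum being over valuations centered at $q$. Divisorial valuations give the same infimum \cite{LiXu}. We quote three bounds:
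\begin{align}
\nu(q)&\leq1, \label{nu:one}\\
\nu(q)&\leq1/2 &&\text{if the canonical divisor is not Cartier at }q, \label{nu:half}\\
\nu(q)&\leq2(1-1/d)^{d}<2/e &&\text{if }q\text{ is singular.} \label{nu:odp}
\end{align}
The first is from \cite{LX}. The second follows from it by applying the finite degree formula of \cite{XZ} to the index one cover. The third is the theorem of \cite{OAI}, which also says that $\nu(q)=2(1-1/d)^{d}$ holds exactly at ordinary double points.

If $v$ is centered at a point $q\in F$, then $\gr_{v}S_{l}$ embeds in $\gr_{v}\Oo_{X,q}$, so $\W(v)\leq e^{A(v)}\vol(v)$. Optimizing the scale of $v$ gives the comparison of \cite{SZ},
\begin{equation}
\label{ineq:local}
\W(\pi)\leq e^{n}\nu(q),\quad\text{with equality if }\pi\text{ is an isomorphism over }p.
\end{equation}

In the rest of this section $L=-K_{X}$ is Cartier. A basis $(s_{j})$ of a finite-dimensional space $V\subset S_{l}$ is \emph{adapted} to $v$ if each subspace $V\cap\{v\geq\lambda\}$ is spanned by basis elements. Comparing jumping numbers, we have
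\begin{align}
\sum_{j}e^{-v(s_{j})/l}&\leq Z_{l}(v) &&\text{for an adapted basis of any }V, \label{ineq:adapted}\\
\sum_{j}e^{-v(s_{j})/l}&\geq Z_{l}(v)-1 &&\text{for any basis of a large enough }V. \label{ineq:any}
\end{align}
In (\ref{ineq:any}) it suffices that $V$ surject onto $S_{l}/\{v\geq\lambda_{0}\}$, where the terms of $Z_{l}(v)$ with $\lambda\geq\lambda_{0}$ add up to at most $1$.

\subsection{Inequality for valuations}

We recall \cite[Theorem 3.11]{XZ}. If $\mathfrak{a}_{\bullet}$ and $\mathfrak{b}_{\bullet}$ are graded sequences of ideals primary to the maximal ideal of a klt singularity, and $\mathfrak{c}_{m}=\sum_{i=0}^{m}\mathfrak{a}_{i}\cap\mathfrak{b}_{m-i}$, then
\begin{equation}
\label{ineq:XZ}
\lct(\mathfrak{c}_{\bullet})\leq\lct(\mathfrak{a}_{\bullet})+\lct(\mathfrak{b}_{\bullet}).
\end{equation}
We apply it on a cone, as is done for Fano varieties in \cite{BLXZ}.

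\begin{lemma}
\label{lemma:convex}
Let $v,u\in\Val$, $0<t<1$, and $\varepsilon>0$. There is a divisorial $w\in\Val$ such that for all $l\geq1$ and all nonzero $s\in S_{l}$,
\[
\frac{w(s)}{l}-A(w)\geq(1-t)\left[\frac{v(s)}{l}-A(v)\right]+t\left[\frac{u(s)}{l}-A(u)\right]-\varepsilon.
\]
In particular (take $u=v$), $\W(\pi)$ is the infimum of $\W$ over divisorial valuations.
\end{lemma}

\begin{proof}
Let $Q=\operatorname{Spec}\bigoplus_{l\geq0}S_{l}$, and let $o\in Q$ be the point with ideal $\mathfrak{m}_{p}\oplus\bigoplus_{l>0}S_{l}$. The total space $\tilde{Q}$ of $K_{X}$ is klt, has trivial canonical class, and maps properly and birationally onto $Q$. So this map is crepant and $Q$ is klt. The valuation $\hat{v}(\sum s_{l})=\min_{l}(v(s_{l})+l)$ is centered at $o$ and has log discrepancy $A(v)+1$. Define $\hat{u}$ likewise, and set
\[
\mathfrak{a}_{m}=\{(1-t)\hat{v}\geq m\},\qquad\mathfrak{b}_{m}=\{t\hat{u}\geq m\}.
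\]
By (\ref{ineq:XZ}), $\lct(\mathfrak{c}_{\bullet})\leq(1-t)A(v)+tA(u)+1$. The threshold of a graded sequence is an infimum over divisorial valuations \cite[Section 1]{BJ}. Hence there is a divisorial $\hat{w}$ with $\hat{w}(\mathfrak{c}_{m})\geq m$ for all $m$ and
\[
A_{Q}(\hat{w})\leq(1-t)A(v)+tA(u)+1+\varepsilon.
\]
Testing on high powers of $s\in S_{l}$, we get $\hat{w}(s)\geq(1-t)v(s)+tu(s)+l$.

Let $w$ be the restriction of $\hat{w}$ to $\C(X)$. It is positive on $\mathfrak{m}_{p}$, so it is divisorial and centered in $F$. Let $b$ be the value of $\hat{w}$ on the zero section of $\tilde{Q}$, so that $\hat{w}(s)=w(s)+bl$. Pull $\tilde{Q}$ back to a resolution of $X$ containing the divisor of $w$. That divisor and the zero section cross normally, and so $A_{Q}(\hat{w})\geq A(w)+b$. The lemma follows by combining these relations.
\end{proof}

\subsection{Inequality for phase $a$}

Set
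\[
\theta_{k}=\frac{(k+1)^{k}}{k!\,e^{k}},\qquad\psi(D)=(1+D)_{+}\,e^{-D},\qquad\psi(-\infty)=0.
\]
The function $\psi$ has Lipschitz constant $e$, is nondecreasing for $D\leq0$, and is nonincreasing for $D\geq0$. For $\eta\in[0,\infty)^{k}$ we write $|\eta|=\sum\eta_{i}$.

Suppose $a:[0,\infty)^{k}\to[-\infty,\infty)$ is nonincreasing in each variable. We claim that
\begin{equation}
\label{ineq:radial}
\int_{[0,\infty)^{k}}\psi\big(a(\eta)-|\eta|\big)\,e^{-|\eta|}\,d\eta\leq\theta_{k}.
\end{equation}
Fix a ray from the origin, parametrized by $r=|\eta|$, and let $D(r)=a-r$ along it. Let $r_{0}$ be the supremum of those $r$ with $D(r)\geq0$, or $0$ if there are none. As $a$ is nonincreasing along the ray, $D(r)\geq r_{0}-r$ for $r<r_{0}$, and $D(r)\leq r_{0}-r$ for $r>r_{0}$. Therefore $\psi(D(r))\leq\psi(r_{0}-r)$ for $r\neq r_{0}$, and
\[
\int_{0}^{\infty}\psi(D(r))\,\frac{r^{k-1}e^{-r}}{(k-1)!}\,dr\leq\frac{(1+r_{0})^{k+1}e^{-r_{0}}}{(k+1)!}\leq\theta_{k},
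\]
the middle term being largest at $r_{0}=k$. Averaging over rays gives (\ref{ineq:radial}).

\begin{lemma}
\label{lemma:phase}
Let $C\subset F$ be an irreducible closed subvariety of dimension $k\geq1$. Then $\W(\pi)\leq\theta_{k}e^{n}$. If $X$ is singular along $C$, then $\W(\pi)\leq\frac{2}{e}\theta_{k}e^{n}$.
\end{lemma}

\begin{proof}
Put $\kappa=e^{-n}\W(\pi)$ and $d=n-k\geq1$. Fix $0<t<1$ and $\varepsilon>0$, and choose $v\in\Val$ with $e^{-n}\W(v)\leq\kappa+\varepsilon$.

Step 1: expansion along $C$. On an affine open set $U\subset X$ meeting $C$, take regular functions $z_{1},\dots,z_{k}$ that are algebraically independent on $C$. The geometric generic fiber of $z:U\to\mathbb{A}^{k}$ is klt of dimension $d$, over a field isomorphic to $\C$. The variety $C$ determines a closed point $q$ on it, which is singular if $X$ is singular along $C$. By (\ref{nu:one}) and (\ref{nu:odp}), it is enough to prove $\kappa\leq\theta_{k}\nu(q)$.

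Choose a divisorial valuation $c\ord_{E}$ centered at $q$, with log discrepancy $d$ and volume at most $\nu(q)+\varepsilon$. These data are defined over the function field $\mathbb{K}$ of a variety $B$ \'{e}tale over $\mathbb{A}^{k}$. After shrinking $B$, the scheme $U_{B}=U\times_{\mathbb{A}^{k}}B$, which is \'{e}tale over $X$, has a section $\sigma:B\to U_{B}$ lying over $C$, and $E$ is a divisor over $U_{B}$ with center $\sigma(B)$.

The local ring of $U_{B}$ along $\sigma(B)$ is a $\mathbb{K}$-algebra with residue field $\mathbb{K}$. Choose elements $m_{\gamma}$, $\gamma\in\mathbb{N}$, of this ring whose initial forms are a $\mathbb{K}$-basis of its graded ring for $\ord_{E}$. With $b_{\gamma}=c\ord_{E}m_{\gamma}$, the definition of volume gives
\begin{equation}
\label{ineq:slice}
\lim_{l\to\infty}l^{-d}\sum_{\gamma}e^{-b_{\gamma}/l}\leq\nu(q)+\varepsilon.
\end{equation}
Trivialize $L$ at the generic point of $C$. Every $s\in S_{l}$ then has a unique expansion $s=\sum_{\gamma}g_{\gamma}(s)m_{\gamma}$ with $g_{\gamma}(s)\in\mathbb{K}$.

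Step 2: monotonicity. Order the pairs $(\alpha,\gamma)\in\mathbb{N}^{k}\times\mathbb{N}$ first by $|\alpha|+b_{\gamma}$, then by $\gamma$, then lexicographically by $\alpha$. Each pair has finitely many predecessors, and the order is preserved under translation of $\alpha$. Let $x\in B$ be very general, so that all the $g_{\gamma}(s)$ are regular at $x$. The \emph{leading pair} of $s\neq0$ is the first $(\alpha,\gamma)$ with $\partial_{z}^{\alpha}g_{\gamma}(s)(x)\neq0$.

For a finite-dimensional $V'\subset S_{l}$, regard the maps $\partial_{z}^{\alpha}g_{\gamma}$ as vectors in the $\mathbb{K}$-vector space $\operatorname{Hom}_{\C}(V',\mathbb{K})$. They span it, because Taylor expansion at $x$ is injective. For $x$ outside a proper closed set depending on $V'$, a pair leads some element of $V'$ exactly when $\partial_{z}^{\alpha}g_{\gamma}$ is not a $\mathbb{K}$-linear combination of its predecessors. If it is such a combination, differentiating the relation shows that $\partial_{z_{i}}\partial_{z}^{\alpha}g_{\gamma}$ is a combination of its own predecessors. Thus
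\begin{equation}
\label{eq:closed}
\text{the set of leading pairs of }V'\text{ is stable under decreasing }\alpha.
\end{equation}
Exhaust each $S_{l}$ by a sequence of finite-dimensional subspaces $V$. We fix one very general $x$ for which (\ref{eq:closed}) holds for all of the countably many spaces $V'=V\cap\{v\geq\lambda\}$.

On a resolution of $U_{B}$ containing $E$, take a component of the intersection of $E$ with the fiber over $x$. Let $u$ be the monomial valuation along it, with weight $c$ on $E$ and weight $1$ on each $z_{i}-z_{i}(x)$. Restricted to $\C(X)$, it is centered at a point of $C$ and has $A(u)=d+k=n$. We may assume that the trivialization of $L$ and all the $m_{\gamma}$ are regular at $\sigma(x)$, the former being nonzero there. Functions regular at $\sigma(x)$ satisfy $u\geq c\ord_{E}$. Truncating the expansion of $s$ at high order, we see that
\begin{equation}
\label{ineq:u}
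u(s)\geq|\alpha|+b_{\gamma}\quad\text{if }s\text{ has leading pair }(\alpha,\gamma).
\end{equation}

Step 3: counting. Let $w$ be given by Lemma~\ref{lemma:convex}. For each $l$, take $V$ from our sequence so large that (\ref{ineq:any}) holds for $w$. Any two flags have a common adapted basis, so $V$ has a basis $(s_{j})$ adapted to $v$ with distinct leading pairs $(\alpha_{j},\gamma_{j})$. Define
\[
a_{j}=\frac{v(s_{j})}{l}-A(v)+n,\qquad y_{j}=\frac{|\alpha_{j}|+b_{\gamma_{j}}}{l},\qquad D_{j}=a_{j}-y_{j}.
\]
The \emph{phase} is the function with $a(\alpha_{j},\gamma_{j})=a_{j}$ and $a=-\infty$ on all other pairs. Its superlevel sets are the sets of leading pairs of the spaces $V\cap\{v\geq\lambda\}$. By (\ref{eq:closed}), it is nonincreasing in $\alpha$.

From (\ref{ineq:adapted}), (\ref{ineq:any}), (\ref{ineq:u}) and Lemma~\ref{lemma:convex},
\begin{align*}
e^{A(v)-n}Z_{l}(v)&\geq\sum_{j}e^{-y_{j}}e^{-D_{j}},\\
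e^{A(w)-n-\varepsilon}\big(Z_{l}(w)-1\big)&\leq\sum_{j}e^{-y_{j}}e^{-(1-t)D_{j}}.
\end{align*}
Consider
\[
\psi_{t}(D)=\frac{1}{t}\left(e^{-(1-t)D}-(1-t)e^{-D}\right)_{+}=e^{-D}\left(1+\frac{e^{tD}-1}{t}\right)_{+}.
\]
These continuous functions vanish at $\pm\infty$ and decrease to $\psi$ as $t\downarrow0$. By Dini's theorem, $\delta(t)=\sup(\psi_{t}-\psi)\to0$. For each $\gamma$, apply (\ref{ineq:radial}) to the step function $\eta\mapsto a(\lfloor l\eta\rfloor,\gamma)-b_{\gamma}/l$. Since $0\leq|\eta|-|\lfloor l\eta\rfloor|/l\leq k/l$, this yields
\[
\sum_{j}\psi_{t}(D_{j})e^{-y_{j}}\leq l^{k}e^{k/l}\left(\theta_{k}+\delta(t)+\frac{ek}{l}\right)\sum_{\gamma}e^{-b_{\gamma}/l}.
\]
Subtract $(1-t)$ times the inequality for $Z_{l}(v)$ from the one for $Z_{l}(w)$, divide by $l^{n}$, and let $l\to\infty$. Using $\W(w)\geq\W(\pi)$ and (\ref{ineq:slice}), we obtain
\[
e^{-\varepsilon}\kappa-(1-t)(\kappa+\varepsilon)\leq t\big(\theta_{k}+\delta(t)\big)\big(\nu(q)+\varepsilon\big).
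\]
Let $\varepsilon\to0$, divide by $t$, and let $t\to0$. Then $\kappa\leq\theta_{k}\nu(q)$.
\end{proof}

\subsection{Inequality for density $\Theta$}

Now let $(X,g,f)$ be a complete gradient K\"{a}hler-Ricci shrinker, $R_{\alpha\bar{\beta}}+f_{\alpha\bar{\beta}}=g_{\alpha\bar{\beta}}$, with holomorphic field $\xi=g^{\alpha\bar{\beta}}f_{\bar{\beta}}\partial_{\alpha}$ and complex scalar curvature $R=g^{\alpha\bar{\beta}}R_{\alpha\bar{\beta}}$. Normalize $f$ by $R+\xi f=f$. With $\omega=\sqrt{-1}g_{\alpha\bar{\beta}}dz^{\alpha}\wedge d\bar{z}^{\beta}$, $dV=\omega^{n}/n!$ and $d\mu=e^{-f}dV$, the Gaussian density is $\Theta=(2\pi)^{-n}\mu(X)$. By \cite{CZ}, $f$ is proper and $1+f$ is $\mu$-integrable. The Fano fibration $\pi:X\to Y$ is equivariant for the torus $T$ generated by $J\nabla f$, and the flow of $-\nabla f$ contracts $Y$ to its vertex $p$ \cite{SZ}. We assume $\pi$ is birational.

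When $\xi$ is the Euler field, the radial identity of \cite{DLY} reads $\xi\ln\det g=-R$. In general it takes the form $\mathcal{L}_{\xi}dV=(n-R)dV$. Together with $R\geq0$ (see \cite{Chen}), it gives
\begin{equation}
\label{eq:radial}
\mathcal{L}_{\xi}d\mu=(n-f)\,d\mu,\qquad0\leq\xi f\leq f.
\end{equation}
Integrating against cut-off functions of $f$, we find $\int f\,d\mu=n\mu(X)$.

The volume form $d\mu$ is a Hermitian metric on $L$, with curvature $\omega$. Let $\mathcal{H}_{l}$ be the space of holomorphic sections of $L^{l}$ in $L^{2}(\mu)$. As $T$ acts unitarily, $\mathcal{H}_{l}$ is an orthogonal sum of eigenspaces of $\mathcal{L}_{\xi}$, and these are orthogonal for every $T$-invariant weight. Write an eigenvalue as $(l+1)(a-n)$, and call the real number $a$ its \emph{level}. For a unit section $s$ of level $a$, (\ref{eq:radial}) gives $\mathcal{L}_{\xi}(|s|^{2}d\mu)=(l+1)(a-f)|s|^{2}d\mu$. Hence for compactly supported $G(f)$,
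\[
(l+1)\int(f-a)G(f)|s|^{2}d\mu=\int G'(f)(\xi f)|s|^{2}d\mu.
\]
Let $\chi$ be a nonincreasing cut-off function equal to $1$ up to a point beyond $\max(a,\min f)$. The choice $G=\chi$ shows $a\geq0$. The choice $G=(f-a)\chi$ has $G'\leq\chi$. By $\xi f\leq f$, the number $I=\int\chi(f)(f-a)^{2}|s|^{2}d\mu$ then satisfies $(l+1)I\leq a+\sqrt{I}$. Letting $\chi\uparrow1$, we conclude
\begin{equation}
\label{ineq:concentrate}
\int(f-a)^{2}|s|^{2}d\mu\leq\frac{a+1}{l}.
\end{equation}

Elements of $\mathcal{H}_{l}$ are $L^{l+1}$-valued $n$-forms on a complete K\"{a}hler manifold. In this setting the Bergman function $\rho_{l}$ of $\mathcal{H}_{l}$ satisfies $(2\pi/l)^{n}\rho_{l}\to e^{f}$ locally uniformly, with no curvature hypothesis \cite{HM}. Fix a large $\Lambda$, and let $V$ be the sum of the eigenspaces of level at most $\Lambda$. Take an orthonormal eigenbasis $(s_{j})$ of $V$, with levels $a_{j}$.

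For large $l$, (\ref{ineq:concentrate}) puts half the mass of each $s_{j}$ in the compact set $X_{\Lambda}=\{f\leq\Lambda+1\}$, so $\dim V=O(l^{n})$. Also by (\ref{ineq:concentrate}), a unit section orthogonal to $V$ has mass $O(1/l)$ in $\{f\leq\Lambda-1\}$. The mean value inequality then gives $\rho_{l}-\sum|s_{j}|^{2}=O(l^{n-1})$ on $\{f\leq\Lambda-2\}$. Finally, $\int G(f)|s_{j}|^{2}d\mu=G(a_{j})+O(l^{-1/2})$ for Lipschitz $G$. If $G$ vanishes on $[\Lambda-2,\infty)$, it follows that
\begin{equation}
\label{eq:weyl}
l^{-n}\sum_{j}G(a_{j})\longrightarrow(2\pi)^{-n}\int G(f)\,dV.
\end{equation}

The next lemma is closely related to the K-polystability of shrinkers, proved in \cite{EZ}. Our direct proof uses Berndtsson's convexity theorem along a Bergman ray, following the compact case \cite{Berman,DS}.

\begin{lemma}
\label{lemma:density}
We have $\W(\pi)\geq e^{n}\Theta$.
\end{lemma}

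\begin{proof}
By Lemma~\ref{lemma:convex}, we need only consider $v=c\ord_{E}\in\Val$. Write $A=A(v)$. Choose an orthonormal basis $(\sigma_{i})$ of $V$ adapted to $v$, with $v_{i}=v(\sigma_{i})$. By the theorem on formal functions, a holomorphic section agrees with an element of $S_{l}$ to any prescribed order along $F$. So (\ref{ineq:adapted}) applies to this basis. Set
\[
P_{t}=1+\sum_{i}e^{tv_{i}}|\sigma_{i}|^{2},\qquad d\mu_{t}=P_{t}^{-1/l}d\mu,\qquad N(t)=\inf_{h}\int|h|^{2}d\mu_{t},
\]
where $h$ runs over the holomorphic functions on $X$ equal to $1$ at a fixed point of $F$, hence on all of $F$.

The local weights of $d\mu_{t}$ are plurisubharmonic in $(\tau,z)$, where $t=\operatorname{Re}\tau$, and $1/N(t)$ is a Bergman kernel. Berndtsson's theorem says that, on a Stein manifold, the logarithm of such a kernel is plurisubharmonic in $\tau$ \cite{Be,BP}. We apply it on an affine neighborhood of the fixed point; $L^{2}$ holomorphic functions there extend to $X$. Thus $-\ln N(t)$ is convex.

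Near a general point of $E$ on a resolution, take coordinates $y$ with $E=\{y_{1}=0\}$. For $t\geq0$, the function $P_{t}$ is bounded uniformly in $t$ on the region $|y_{1}|^{2}\leq e^{-ct}$. The measure $d\mu$ is comparable to $|y_{1}|^{2(A(E)-1)}$ times Lebesgue measure, and $h=1$ on $E$. The mean value inequality in $y_{1}$ gives $N(t)\geq c'e^{-At}$ for some $c'>0$. By convexity, $N(t)\geq N(0)e^{-At}$ for $t\geq0$.

On the other hand $N(t)\leq\mu_{t}(X)$. Equality holds at $t=0$, since $\mu_{0}$ is $T$-invariant and the $T$-average of $h$ is the constant $1$. Differentiating $\mu_{t}(X)\geq\mu_{0}(X)e^{-At}$ at $t=0$, we get
\[
\sum_{i}\frac{v_{i}}{l}\int|\sigma_{i}|^{2}P_{0}^{-1-1/l}d\mu\leq A\mu_{0}(X)\leq(2\pi)^{n}A\Theta.
\]
On $X_{\Lambda}$ we have $P_{0}^{1+1/l}\leq(1+o(1))(l/2\pi)^{n}e^{f}$. Let $\sigma_{i,a}$ be the component of $\sigma_{i}$ of level $a$. By (\ref{ineq:concentrate}) and orthogonality,
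\[
\int_{X_{\Lambda}}e^{-f}|\sigma_{i}|^{2}d\mu\geq(1-o(1))\sum_{a}e^{-a}\|\sigma_{i,a}\|^{2},
\]
uniformly in $i$. Therefore
\begin{equation}
\label{ineq:slope}
\limsup_{l\to\infty}\ l^{-n}\sum_{i,a}\frac{v_{i}}{l}\,e^{-a}\|\sigma_{i,a}\|^{2}\leq A\Theta.
\end{equation}

Now multiply the elementary inequality $e^{A-n-v_{i}/l}\geq e^{-a}(1+a+A-n-v_{i}/l)$ by $\|\sigma_{i,a}\|^{2}$, and sum over $i$ and $a$:
\[
e^{A-n}Z_{l}(v)\geq\sum_{j}e^{-a_{j}}(1+a_{j}+A-n)-\sum_{i,a}\frac{v_{i}}{l}\,e^{-a}\|\sigma_{i,a}\|^{2}.
\]
In the first sum the terms with $a_{j}\geq n$ are positive, so we may insert a cut-off near $\Lambda$ and use (\ref{eq:weyl}). Let $l\to\infty$ and then $\Lambda\to\infty$. Using (\ref{ineq:slope}) and $\int f\,d\mu=n\mu(X)$, we arrive at $e^{-n}\W(v)\geq(1+A)\Theta-A\Theta=\Theta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Suppose $\pi$ is not an isomorphism over $p$. Then $\dim F\geq1$, by Zariski's main theorem. If $K_{X}$ fails to be Cartier at a point of $F$, then (\ref{nu:half}) and (\ref{ineq:local}) give $\W(\pi)\leq e^{n}/2<\frac{9}{2}e^{n-2}$. So after shrinking $Y$ we may assume that $L=-K_{X}$ is Cartier. There are three cases.

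Case 1: $\dim F\geq2$. Applying Lemma~\ref{lemma:phase} to a surface in $F$, we get $\W(\pi)\leq\theta_{2}e^{n}=\frac{9}{2}e^{n-2}$.

Case 2: $\dim F=1$, and $X$ is singular along a component of $F$. The second part of Lemma~\ref{lemma:phase} gives $\W(\pi)\leq\frac{2}{e}\theta_{1}e^{n}=4e^{n-2}$.

Case 3: $\dim F=1$, and $X$ is smooth at a general point of each component of $F$. Shrink $Y$ so that all fibers have dimension at most one. Then $R^{1}\pi_{*}$ is right exact. Since $\pi$ is birational, Kawamata-Viehweg vanishing gives $R^{1}\pi_{*}L^{j}=0$ for all $j\geq-1$.

We first identify the fiber. Give $F$ the scheme structure defined by $\mathfrak{m}_{p}\Oo_{X}$. This ideal and $\Oo_{F}$ are both quotients of free sheaves. So for $j\geq-1$ we have $H^{1}(F,L^{j})=0$, and every section of $L^{j}|_{F}$ lifts to $X$. In particular $h^{0}(\Oo_{F})=\chi(\Oo_{F})=1$, and
\[
0\leq\chi(L^{-1}|_{F})=1-\deg L|_{F}.
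\]
Hence $\deg L|_{F}=1$, and $F$ is irreducible and generically reduced. It has no embedded points, because $h^{0}(\Oo_{F})=1$. Thus $F\cong\mathbb{P}^{1}$, and after shrinking $Y$, two sections $h_{1},h_{2}\in S_{1}$ generate $L$.

Next we show that $Y$ is smooth at $p$. Let $\zeta_{1},\dots,\zeta_{n-2}$ be general linear combinations of generators of $\mathfrak{m}_{p}$. The base locus of this linear system on $X$ is the curve $F$, and $X$ is Gorenstein. So the $\zeta_{i}$ form a regular sequence, and they cut out a Gorenstein surface $\Sigma\supset F$ with $K_{\Sigma}\cdot F=-1$. This surface is normal off $F$ by Bertini's theorem. It is smooth at a general point of $F$, where $\mathfrak{m}_{p}\Oo_{X}$ is the ideal of a smooth curve in a smooth variety. Therefore $\Sigma$ is normal.

At each stage of the slicing, $R^{1}\pi_{*}$ of the structure sheaf vanishes. Hence $\pi_{*}\Oo_{\Sigma}=\Oo_{Y}/(\zeta_{1},\dots,\zeta_{n-2})$, and this ring defines a normal surface $\Sigma'\subset Y$. The image of the exceptional locus of $\pi$ has dimension at most $n-2$. So near $p$, the map $\Sigma\to\Sigma'$ is birational and contracts only $F$.

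On the minimal resolution $\tilde{\Sigma}$ of $\Sigma$, the canonical class is the pull-back of $K_{\Sigma}$ minus a divisor $\Delta\geq0$. Over each singular point, $\Delta$ is either zero or has full support. The strict transform $\tilde{F}$ has negative self-intersection, and $K_{\tilde{\Sigma}}\cdot\tilde{F}=-1-\Delta\cdot\tilde{F}<0$. So $\tilde{F}$ is a $(-1)$-curve and $\Delta\cdot\tilde{F}=0$. This forces $\Delta=0$ over $F$, that is, $\Sigma$ is canonical along $F$.

Since $K_{\Sigma}\cdot F<0$, the class $K_{\Sigma}$ is the numerical pull-back of $K_{\Sigma'}$ plus a positive multiple of $F$. Hence every curve over $p$ has positive discrepancy with respect to $\Sigma'$. The curves on a minimal resolution have nonpositive discrepancy, so $\Sigma'$ is smooth at $p$. Then $\mathfrak{m}_{p}$ is locally generated by $n$ elements, and $Y$ is smooth at $p$.

Trivializing $K_{Y}$, we now have $L=\Oo_{X}(-E)$ for an effective exceptional Cartier divisor $E$, and the $S_{l}$ are ideals of $\Oo_{Y}$. The Koszul sequences
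\[
0\to L^{l-1}\to(L^{l})^{\oplus2}\to L^{l+1}\to0,\qquad l\geq0,
\]
show that $S_{l}=I^{l}$ with $I=(h_{1},h_{2})$. Thus $\pi$ is the blow-up of the codimension two ideal $I$, and $X=\{h_{1}T_{2}=h_{2}T_{1}\}\subset Y\times\mathbb{P}^{1}$. As $X$ is smooth at some point of $F$, one generator has nonzero differential at $p$. In formal coordinates we may therefore write
\[
I=\big(z_{1},\,h(z_{2},\dots,z_{n})\big),\qquad m=\ord_{p}h\geq1.
\]
Passing from $X$ to $Y$ adds $v(E)$ to $A(v)$, and adds $l\,v(E)$ to the value of $v$ on $S_{l}$. These changes cancel in $\W(v)$. We may thus compute $\W(v)$ from the log discrepancy on $Y$ and the values of $v$ on functions in $I^{l}$.

If $m\geq2$, take $v=\ord_{p}$. The initial forms of $I^{l}$ make up the ideal $\bigoplus_{i}z_{1}^{i}h_{m}^{(l-i)_{+}}\C[z_{2},\dots,z_{n}]$, where $h_{m}$ is the initial form of $h$. It has the same Hilbert function as $(z_{1},z_{2}^{m})^{l}$. Integrating over $\eta\in[0,\infty)^{n}$,
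\[
\W(\pi)\leq e^{n}\int_{\eta_{1}+\eta_{2}/m\geq1}e^{-|\eta|}d\eta\leq e^{n}\int_{\eta_{1}+\eta_{2}/2\geq1}e^{-|\eta|}d\eta=(2e-1)e^{n-2}<\frac{9}{2}e^{n-2}.
\]

If $m=1$, the center is smooth, and $I=(z_{1},z_{2})$ in suitable regular parameters. The monomial valuation with weights $(c,c,1,\dots,1)$ has
\[
\W(v)=e^{2c+n-2}\int_{1}^{\infty}re^{-cr}dr=\frac{1+c}{c^{2}}\,e^{c+n-2},
\]
which equals $\beta e^{n}$ at $c=\sqrt{2}$. For the reverse inequality, the parameters define an \'{e}tale map $(Y,p)\to(\C^{n},0)$, and $\pi$ is the pull-back of the blow-up of $\{0\}\times\C^{n-2}$. Restriction of a divisorial valuation along this map changes neither $A$ nor $Z_{l}$. The model blow-up is the Fano fibration of the product of the Feldman-Ilmanen-Knopf surface with the Gaussian $\C^{n-2}$, whose density is $\beta$. So Lemma~\ref{lemma:density} gives $\W(\pi)\geq\beta e^{n}$.

The three cases prove the first part of the theorem. If $\pi$ is an isomorphism over $p$, then by (\ref{nu:odp}) and (\ref{ineq:local}), either $p$ is smooth and $\W(\pi)=e^{n}$, or $\W(\pi)\leq2(1-1/n)^{n}e^{n}$ with equality only for an ordinary double point. The sequence $2(1-1/n)^{n}$ is increasing, and
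\[
2(5/6)^{6}=0.6697\ldots<\beta<0.6798\ldots=2(6/7)^{7}.
\]
This completes the proof of Theorem~\ref{thm:main}.

\medskip

Finally we deduce Corollary~\ref{cor:shrinker}. By Lemma~\ref{lemma:density}, $\W(\pi)>\frac{9}{2}e^{n-2}$ at the vertex $p$. Since $X$ is smooth, Theorem~\ref{thm:main} shows that $Y$ is smooth at $p$, and that near $p$ the map $\pi$ is an isomorphism or the blow-up of a smooth codimension two center. The same holds over all of $Y$, because the soliton flow contracts $Y$ to $p$. The positively graded ring $\Oo(Y)$ is then a polynomial ring in homogeneous variables. In the second case, two of these variables can be chosen to generate the homogeneous ideal of the center. So $X$ is biholomorphic to $\C^{n}$ or to $\mathrm{Bl}_{0}\C^{2}\times\C^{n-2}$. By the uniqueness theorem of Esparza and Zhang \cite{EZ}, a complex manifold carries at most one complete gradient K\"{a}hler-Ricci shrinker up to biholomorphism, and the corollary follows.

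\bigskip

\textbf{Remark.} The bound (\ref{nu:odp}) from the preprint \cite{OAI} enters in two places only: in dimension $n$ when $\pi$ is an isomorphism, and in dimension $n-1$ in Case 2. The first part of Theorem~\ref{thm:main} is therefore independent of \cite{OAI} when the singular locus of $X$ contains no curve of $F$, and so is Corollary~\ref{cor:shrinker}. We do not claim that the constant $9/2$ is optimal.

\begin{thebibliography}{99}

\bibitem{Ando} T. Ando, \emph{On extremal rays of the higher dimensional varieties}, Invent. Math. 81 (1985).

\bibitem{Berman} R. Berman, \emph{K-polystability of $\mathbb{Q}$-Fano varieties admitting K\"{a}hler-Einstein metrics}, Invent. Math. 203 (2016).

\bibitem{Be} B. Berndtsson, \emph{Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains}, Ann. Inst. Fourier 56 (2006).

\bibitem{BP} B. Berndtsson and M. P\u{a}un, \emph{Bergman kernels and the pseudoeffectivity of relative canonical bundles}, Duke Math. J. 145 (2008).

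\bibitem{BJ} H. Blum and M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. 365 (2020).

\bibitem{BLXZ} H. Blum, Y. Liu, C. Xu and Z. Zhuang, \emph{The existence of the K\"{a}hler-Ricci soliton degeneration}, Forum Math. Pi 11 (2023).

\bibitem{BC} S. Boucksom and H. Chen, \emph{Okounkov bodies of filtered linear series}, Compos. Math. 147 (2011).

\bibitem{CHI} H.-D. Cao, R. Hamilton and T. Ilmanen, \emph{Gaussian densities and stability for some Ricci solitons}, arXiv:math/0404165.

\bibitem{CZ} H.-D. Cao and D. Zhou, \emph{On complete gradient shrinking Ricci solitons}, J. Differential Geom. 85 (2010).

\bibitem{Chen} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009).

\bibitem{CDS} R. Conlon, A. Deruelle and S. Sun, \emph{Classification results for expanding and shrinking gradient K\"{a}hler-Ricci solitons}, Geom. Topol. 28 (2024).

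\bibitem{Cut} S. Cutkosky, \emph{Elementary contractions of Gorenstein threefolds}, Math. Ann. 280 (1988).

\bibitem{DS} R. Dervan and G. Sz\'{e}kelyhidi, \emph{The K\"{a}hler-Ricci flow and optimal degenerations}, J. Differential Geom. 116 (2020).

\bibitem{DLY} G. Drugan, P. Lu and Y. Yuan, \emph{Rigidity of complete entire self-shrinking solutions to K\"{a}hler-Ricci flow}, Int. Math. Res. Not. (2015).

\bibitem{EKL} L. Ein, O. K\"{u}chle and R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995).

\bibitem{EZ} C. Esparza and J. Zhang, \emph{A Matsushima theorem, uniqueness and K-polystability for K\"{a}hler-Ricci shrinkers}, arXiv:2610.03592.

\bibitem{FIK} M. Feldman, T. Ilmanen and D. Knopf, \emph{Rotationally symmetric shrinking and expanding gradient K\"{a}hler-Ricci solitons}, J. Differential Geom. 65 (2003).

\bibitem{Fuj} K. Fujita, \emph{Optimal bounds for the volumes of K\"{a}hler-Einstein Fano manifolds}, Amer. J. Math. 140 (2018).

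\bibitem{HM} C.-Y. Hsiao and G. Marinescu, \emph{Asymptotics of spectral function of lower energy forms and Bergman kernel of semi-positive and big line bundles}, Comm. Anal. Geom. 22 (2014).

\bibitem{Li} C. Li, \emph{Minimizing normalized volumes of valuations}, Math. Z. 289 (2018).

\bibitem{LM} C. Li and M. Miao, \emph{On the volume of K-semistable Fano manifolds}, arXiv:2506.17420.

\bibitem{LiXu} C. Li and C. Xu, \emph{Stability of valuations and Koll\'{a}r components}, J. Eur. Math. Soc. 22 (2020).

\bibitem{Liu} Y. Liu, \emph{The volume of singular K\"{a}hler-Einstein Fano varieties}, Compos. Math. 154 (2018).

\bibitem{LX} Y. Liu and C. Xu, \emph{K-stability of cubic threefolds}, Duke Math. J. 168 (2019).

\bibitem{Od} Y. Odaka, \emph{On Sun-Zhang's theory of Fano fibrations -- weighted volumes, moduli and bubbling Fano fibrations}, arXiv:2506.14671.

\bibitem{OAI} OpenAI, \emph{The ordinary-double-point gap in every dimension}, preprint (2026), github.com/openai/math.

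\bibitem{SZ} S. Sun and J. Zhang, \emph{K\"{a}hler-Ricci shrinkers and Fano fibrations}, arXiv:2410.09661.

\bibitem{XZ} C. Xu and Z. Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. 9 (2021).

\end{thebibliography}

\end{document}
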